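\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\de}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ie}{{\rm i}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Sc}{{\mathcal S}}
\renewcommand{\gg}{{\mathfrak g}}
\renewcommand{\ng}{{\mathfrak n}}
\newcommand{\vg}{{\mathfrak v}}
\newcommand{\zg}{{\mathfrak z}}
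\newcommand{\what}[1]{\widehat{#1}}

\title[Bounded conjugacy classes and AF-embeddability]{Bounded conjugacy classes and AF-embeddability of Lie group $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip5pt

\begin{abstract}
We give a short proof of the theorem of I.~and D.~Belti\c t\u a that the full and reduced $C^*$-algebras of a simply connected Lie group with $T_1$ primitive ideal space are AF-embeddable.
The main step is that a bounded nontrivial conjugacy class in a normal vector subgroup of an amenable group yields a continuous open map from the unitary dual of that group to $[0,\infty)$.
This replaces the analysis of quasi-orbit spaces in the original proof, and it applies to solvable groups and to their compact extensions at once.
\end{abstract}

\maketitle

\section{Introduction}

A $C^*$-algebra is AF-embeddable if it is isomorphic to a subalgebra of the inductive limit of a sequence of finite-dimensional $C^*$-algebras.
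No abstract characterization of these algebras is known (see the survey \cite{Sch26}), and the property can fail for the $C^*$-algebra of a connected solvable Lie group \cite[Th.~2.15]{BB18}.

I.~and D.~Belti\c t\u a proved that a separation axiom on the primitive ideal space rules out such a failure \cite[Th.~5.3]{BB21}:
If $G$ is a simply connected Lie group and $\Prim(G)$ is $T_1$, then $C^*(G)$ and $C^*_r(G)$ are AF-embeddable.
The purpose of this paper is to give a short proof of their result (Theorem~\ref{main}).

By the work of Moore and Rosenberg \cite{MoRo76} and Puk\'anszky \cite{Pu78}, such a group is the direct product of a semisimple group and a group $H=K\ltimes N$, with $K$ compact and $N$ solvable of type~$R$.
In view of a theorem of Gabe \cite{Ga20}, the problem is to show that $\Prim(H)$ has no nonempty quasi-compact open subsets when $N$ is nontrivial.
That verification takes up most of \cite{BB21}.
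It rests on a homeomorphism between quasi-orbit spaces attached to $N$ and to $[N,N]$, whose hypotheses are checked by means of Puk\'anszky's factor representations.
One then descends to the centre of $[N,N]$ and analyzes its quasi-orbits by weights.
A separate argument with crossed products leads from $N$ to $K\ltimes N$.

Our approach is to go from $H$ to an abelian normal subgroup in a single step.
Lie's theorem provides a normal vector subgroup $V$ of $H$ containing a bounded conjugacy class $\Oc\ne\{0\}$.
Then
$$f(\xi)=\sup_{v\in\Oc}\vert\langle\xi,v\rangle\vert$$
is an invariant seminorm on $\what V=V^*$.
By Schur's lemma it takes a single value $F(\pi)$ on the spectrum of $\pi\vert_V$, for each $\pi\in\what H$.
Amenability shows that $F\colon\what H\to[0,\infty)$ is open (Proposition~\ref{open}), and $[0,\infty)$ has no nonempty compact open subsets.
No description of primitive ideals or of quasi-orbits is needed.
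The argument also gives the result of \cite{BB21} on solvable groups with a purely imaginary weight (Corollary~\ref{weight}).

Proposition~\ref{open} is of a familiar kind.
It is modelled on the case of central subgroups, treated by Dadarlat and Pennig \cite[Prop.~4.1]{DP17} and, by weak containment, in \cite[Lemma~2.11]{BB21}; see \cite{Ri89} and \cite{PaRa92} for the underlying results on continuous fields.
A map onto a half-line also occurs at the last stage of the descent in \cite[Lemma~2.15]{BB21}.
What we add is the observation that an invariant seminorm can stand in for the central character, which makes the intermediate stages unnecessary.
The initial reduction and the treatment of the semisimple factor follow \cite{BB21}.
We use no result proved in that paper, and the general theorems quoted in Subsection~\ref{quoted} are all used there as well.

The paper is arranged as follows.
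Section~\ref{prelim} collects the facts that we quote.
In Section~\ref{maps} we construct the open map for amenable locally compact groups, and in Section~\ref{Lie} we apply it to Lie groups.

\section{Preliminaries}\label{prelim}

All groups are second countable and locally compact, and all representations are continuous and unitary.
Simply connected Lie groups are understood to be connected, and Lie algebras are denoted by the corresponding Gothic letters.
The topology of the unitary dual $\what H$ is the pull-back of the hull-kernel topology under the canonical surjection $\what H\to\Prim(H):=\Prim(C^*(H))$.
In particular, the preimage in $\what H$ of a quasi-compact open subset of $\Prim(H)$ is quasi-compact and open.

\subsection{Weak containment}
We write $\preceq$ for weak containment.
Every representation $T$ of $H$ is weakly equivalent to its spectrum $\spec(T)=\{\tau\in\what H\mid\tau\preceq T\}$, and for $\Sc\subseteq\what H$ one has
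$$T\preceq\Sc\iff\spec(T)\subseteq\overline{\Sc}.$$
(See \cite[\S 3.4]{Dix77}.)
For an abelian group, $\spec(T)$ is the support of the spectral measure of $T$.

Let $V$ be a closed abelian normal subgroup of $H$, and let $H$ act on $\what V$ by $(h\cdot\chi)(v)=\chi(h^{-1}vh)$.
We need three standard facts, for which we refer to \cite{Fe62} and \cite[Appendices E--G]{BHV08}.
\begin{enumerate}[(W1)]
\item Restriction to $V$ and induction from $V$ preserve weak containment of a representation in a set of representations.
\item For $\chi\in\what V$ one has $(\Ind_V^H\chi)\vert_V\preceq H\cdot\chi$.
Indeed, $v\in V$ acts in $\Ind_V^H\chi$ as multiplication by the function $hV\mapsto(h\cdot\chi)(v)$.
\item If $H$ is amenable, then $\pi\preceq\Ind_V^H(\pi\vert_V)$ for every representation $\pi$ of $H$.
Indeed, $\Ind_V^H(\pi\vert_V)\simeq\pi\otimes\lambda_{H/V}$, and the regular representation $\lambda_{H/V}$ of the amenable group $H/V$ weakly contains the trivial one.
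\end{enumerate}
If $H$ is amenable, then $C^*(H)=C^*_r(H)$ is nuclear, hence exact \cite[Ch.~7]{Wi07}.

\subsection{AF-embeddings and the $T_1$ condition}\label{quoted}

\begin{theorem}[{Gabe \cite[Cor.~B]{Ga20}}]\label{Gabe}
A separable exact $C^*$-algebra whose primitive ideal space has no nonempty quasi-compact open subsets is AF-embeddable.
\end{theorem}

Spielberg proved that a separable type~I $C^*$-algebra is AF-embeddable if all its quotients are stably finite \cite[Th.~3.6]{Sp88}.
This applies to separable liminary algebras, since their quotients are liminary and thus have separating families of representations by compact operators.
Connected semisimple Lie groups are liminary by a theorem of Harish-Chandra \cite{HC54}, so one has the following.

\begin{theorem}[Harish-Chandra, Spielberg]\label{semisimple}
If $S$ is a connected semisimple Lie group, then $C^*(S)$ and $C^*_r(S)$ are AF-embeddable.
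\end{theorem}

A connected Lie group $N$ is of \emph{type $R$} if, for every $n\in N$, the eigenvalues of $\Ad(n)$ lie on the unit circle $\TT$.
The next statement is contained in \cite[Prop.~3 and proof of Th.~2, p.~47]{Pu78}; see also \cite[Th.~1]{MoRo76}.

\begin{theorem}[Moore--Rosenberg, Puk\'anszky]\label{structure}
If $G$ is a simply connected Lie group and $\Prim(G)$ is $T_1$, then $G\simeq S\times(K\ltimes N)$, where $S$, $K$ and $N$ are simply connected Lie groups, possibly trivial, $S$ is semisimple, $K$ is compact, and $N$ is solvable of type~$R$.
\end{theorem}

\section{Open maps on unitary duals}\label{maps}

\begin{proposition}\label{open}
Let $H$ be an amenable group with a closed abelian normal subgroup $V$, and let $f\colon\what V\to[0,\infty)$ be continuous, open and $H$-invariant.
Then for every $\pi\in\what H$ the function $f$ takes a single value $F(\pi)$ on $\spec(\pi\vert_V)$, and the map $F\colon\what H\to[0,\infty)$ is continuous and open.
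\end{proposition}

\begin{proof}
Let $\pi\in\what H$, and let $E$ be the spectral measure of $\pi\vert_V$.
We have $\pi(h)E(B)\pi(h)^{-1}=E(h\cdot B)$ for $h\in H$ and Borel sets $B\subseteq\what V$.
Hence $\int\ee^{-f}\,\de E$ commutes with $\pi(H)$, and it is a scalar by Schur's lemma.
The continuous function $f$ is therefore constant on the support of $E$, and $F(\pi)$ is well defined.
For every closed set $C\subseteq[0,\infty)$ we obtain
\begin{equation}\label{level}
F^{-1}(C)=\{\pi\in\what H\mid \pi\vert_V\preceq f^{-1}(C)\}.
\end{equation}
This set is closed by (W1), so $F$ is continuous.

If $\chi\in\what V$ and $\tau\in\spec(\Ind_V^H\chi)$, then $\tau\vert_V\preceq H\cdot\chi$ by (W1) and (W2).
Since $f$ is invariant, \eqref{level} gives $F(\tau)=f(\chi)$.
Thus
\begin{equation}\label{induced}
\Ind_V^H\chi\preceq F^{-1}(f(\chi))\quad\text{for all }\chi\in\what V.
\end{equation}

Now let $U\subseteq\what H$ be open, and put $D:=[0,\infty)\setminus F(U)$.
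Suppose that $F(\pi)\in\overline D$ for some $\pi\in U$.
Since $f$ is open,
$$\spec(\pi\vert_V)\subseteq f^{-1}(\overline D)\subseteq\overline{f^{-1}(D)},$$
so $\pi\vert_V\preceq f^{-1}(D)$.
Applying (W3), (W1) and \eqref{induced} in turn, we get
$$\pi\preceq\Ind_V^H(\pi\vert_V)\preceq\{\Ind_V^H\chi\mid\chi\in f^{-1}(D)\}\preceq F^{-1}(D).$$
So $\pi$ lies in the closure of $F^{-1}(D)$, although its neighbourhood $U$ is disjoint from $F^{-1}(D)$.
This contradiction shows that $F(U)=[0,\infty)\setminus\overline D$, which is open.
\end{proof}

\begin{theorem}\label{bounded}
Let $H$ be an amenable group with a closed normal subgroup $V\simeq\RR^d$.
Assume that the $H$-conjugacy class $\Oc$ of some nonzero element of $V$ is bounded in $V$.
Then $\Prim(H)$ has no nonempty quasi-compact open subsets, and $C^*(H)$ is AF-embeddable.
\end{theorem}

\begin{proof}
Identify $\xi\in V^*$ with the character $\ee^{\ie\langle\xi,\cdot\rangle}\in\what V$, and define
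$$f(\xi):=\sup_{v\in\Oc}\vert\langle\xi,v\rangle\vert.$$
This is a nonzero $H$-invariant seminorm on the finite-dimensional space $V^*$, and in particular it is continuous.
It is also open as a map to $[0,\infty)$.
Indeed, if $f(\xi)>0$, then $f(t\xi)=tf(\xi)$ for $t$ near $1$; if $f(\xi)=0$, then $f(\xi+t\eta)=\vert t\vert$ for all $t\in\RR$ and any $\eta$ with $f(\eta)=1$.

The map $F$ of Proposition~\ref{open} sends a quasi-compact open subset of $\what H$ onto a compact open subset of $[0,\infty)$, and such a set is empty.
This proves the first assertion, and the second follows by Theorem~\ref{Gabe}.
\end{proof}

\begin{remark}
The full strength of Theorem~\ref{Gabe} is not needed here.
The map $F$ factors through a continuous open map on $\Prim(H)$, so $C^*(H)$ is a continuous field over $[0,\infty)$ by \cite[Th.~C.26]{Wi07}, hence also over $[0,\infty]$ with zero fibre at $\infty$.
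One may therefore use instead an earlier theorem of Dadarlat \cite{Da09}: a separable exact continuous field over a connected, locally connected, compact metrizable space is AF-embeddable if one of its fibres is.
\end{remark}

\section{Application to Lie groups with $T_1$ primitive ideal spaces}\label{Lie}

It remains to find a bounded conjugacy class.

\begin{lemma}\label{eigenvector}
Let $H=K\ltimes N$, where $K$ is a compact Lie group and $N$ is a simply connected solvable Lie group.
Let $\vg\subseteq\ng$ be an abelian $\Ad(H)$-invariant subalgebra, and assume that $\Ad(N)w\subseteq\TT w$ for some nonzero $w\in\vg_\CC$.
Then $\Prim(H)$ has no nonempty quasi-compact open subsets, and $C^*(H)$ is AF-embeddable.
\end{lemma}

\begin{proof}
The group $H$ is amenable, being a compact extension of a solvable group.
Analytic subgroups of $N$ are closed and simply connected \cite[Th.~3.18.12]{Va84}.
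Hence $V:=\exp\vg$ is a closed normal subgroup of $H$, and $\exp\colon\vg\to V$ is an isomorphism that intertwines $\Ad$ with conjugation.
The orbit $\Ad(H)w$ is contained in the compact set $\Ad(K)(\TT w)$.
So the real and imaginary parts of $w$ have bounded orbits in $\vg$, and at least one of them is nonzero.
Now apply Theorem~\ref{bounded}.
\end{proof}

\begin{theorem}[{\cite[Th.~5.3]{BB21}}]\label{main}
If $G$ is a simply connected Lie group and $\Prim(G)$ is $T_1$, then $C^*(G)$ and $C^*_r(G)$ are AF-embeddable.
\end{theorem}

\begin{proof}
Write $G=S\times H$ with $H=K\ltimes N$, as in Theorem~\ref{structure}.
We first show that $C^*(H)$ is AF-embeddable.
If $N$ is trivial, then $C^*(H)=C^*(K)$ is AF by the Peter--Weyl theorem.
Otherwise let $\vg$ be the last nonzero term of the derived series of $\ng$.
It is abelian, and it is invariant under all automorphisms of $\ng$, hence under $\Ad(H)$.
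By Lie's theorem, $\Ad(N)$ has a common eigenvector $w\in\vg_\CC$.
Since $N$ is of type~$R$, we have $\Ad(N)w\subseteq\TT w$, and Lemma~\ref{eigenvector} applies.

As $H$ is amenable, $C^*(H)=C^*_r(H)$ is nuclear, and therefore
$$C^*(G)\simeq C^*(S)\otimes_{\min}C^*(H),\qquad C^*_r(G)\simeq C^*_r(S)\otimes_{\min}C^*(H).$$
The first factors are AF-embeddable by Theorem~\ref{semisimple}.
This completes the proof, because $\otimes_{\min}$ preserves inclusions and the tensor product of two AF-algebras is~AF.
\end{proof}

The same lemma recovers \cite[Th.~4.1 and Cor.~4.5]{BB21}, where the $T_1$ condition is not assumed.

\begin{corollary}\label{weight}
Let $G$ be a simply connected solvable Lie group, and let $\zg$ be the centre of $[\gg,\gg]$.
Suppose that there are a nonzero $w\in\zg_\CC$ and a linear map $\lambda\colon\gg\to\ie\RR$ with $[X,w]=\lambda(X)w$ for all $X\in\gg$.
Then $\Prim(G)$ has no nonempty quasi-compact open subsets, and $C^*(G)$ is AF-embeddable.
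\end{corollary}

\begin{proof}
We have $\Ad(\exp X)w=\ee^{\lambda(X)}w$ for $X\in\gg$, so $\Ad(G)w\subseteq\TT w$ since $G$ is connected.
Apply Lemma~\ref{eigenvector} with $K$ trivial, $N=G$, and the abelian ideal $\vg=\zg$.
\end{proof}

\begin{example}[The Mautner group]
Let $H=\CC^2\rtimes\RR$, with $t\cdot(z_1,z_2)=(\ee^{\ie t}z_1,\ee^{\ie\theta t}z_2)$ and $\theta$ irrational.
This group is not of type~I, and its centre is trivial, so central characters give no information.
For $V=\CC^2$ and the conjugacy class $\Oc=\TT\times\{0\}$ one finds $f(\xi_1,\xi_2)=\vert\xi_1\vert$.
Thus $F(\pi)$ is the radius of the circle that carries the spectrum of the restriction of $\pi$ to $\CC\times\{0\}$.
\end{example}

\begin{thebibliography}{MoRo76}

\bibitem[BHV08]{BHV08}
B.~Bekka, P.~de la Harpe, A.~Valette,
\emph{Kazhdan's property (T)}.
Cambridge University Press, 2008.

\bibitem[BB18]{BB18}
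I.~Belti\c t\u a, D.~Belti\c t\u a,
Quasidiagonality of $C^*$-algebras of solvable Lie groups.
\emph{Integral Equations Operator Theory} \textbf{90} (2018), Art.~5.

\bibitem[BB21]{BB21}
I.~Belti\c t\u a, D.~Belti\c t\u a,
AF-embeddability for Lie groups with $T_1$ primitive ideal spaces.
\emph{J. Lond. Math. Soc. (2)} \textbf{104} (2021), 320--340; arXiv:2004.11010.

\bibitem[Da09]{Da09}
M.~Dadarlat,
On AF embeddability of continuous fields.
\emph{Rev. Roumaine Math. Pures Appl.} \textbf{54} (2009).

\bibitem[DP17]{DP17}
M.~Dadarlat, U.~Pennig,
Connective $C^*$-algebras.
\emph{J. Funct. Anal.} \textbf{272} (2017), 4919--4943.

\bibitem[Dix77]{Dix77}
J.~Dixmier,
\emph{$C^*$-algebras}.
North-Holland, 1977.

\bibitem[Fe62]{Fe62}
J.M.G.~Fell,
Weak containment and induced representations of groups.
\emph{Canad. J. Math.} \textbf{14} (1962), 237--268.

\bibitem[Ga20]{Ga20}
J.~Gabe,
Traceless AF embeddings and unsuspended $E$-theory.
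\emph{Geom. Funct. Anal.} \textbf{30} (2020), 323--333.

\bibitem[HC54]{HC54}
Harish-Chandra,
Representations of semisimple Lie groups. III.
\emph{Trans. Amer. Math. Soc.} \textbf{76} (1954), 234--253.

\bibitem[MoRo76]{MoRo76}
C.C.~Moore, J.~Rosenberg,
Groups with $T_1$ primitive ideal spaces.
\emph{J. Funct. Anal.} \textbf{22} (1976), 204--224.

\bibitem[PaRa92]{PaRa92}
J.A.~Packer, I.~Raeburn,
On the structure of twisted group $C^*$-algebras.
\emph{Trans. Amer. Math. Soc.} \textbf{334} (1992), 685--718.

\bibitem[Pu78]{Pu78}
L.~Puk\'anszky,
Unitary representations of Lie groups with cocompact radical and applications.
\emph{Trans. Amer. Math. Soc.} \textbf{236} (1978), 1--49.

\bibitem[Ri89]{Ri89}
M.A.~Rieffel,
Continuous fields of $C^*$-algebras coming from group cocycles and actions.
\emph{Math. Ann.} \textbf{283} (1989), 631--643.

\bibitem[Sch26]{Sch26}
C.~Schafhauser,
On the AF embedding problem.
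Preprint, 2026, arXiv:2611.27471.

\bibitem[Sp88]{Sp88}
J.S.~Spielberg,
Embedding $C^*$-algebra extensions into AF algebras.
\emph{J. Funct. Anal.} \textbf{81} (1988), 325--344.

\bibitem[Va84]{Va84}
V.S.~Varadarajan,
\emph{Lie groups, Lie algebras, and their representations}.
Springer, 1984.

\bibitem[Wi07]{Wi07}
D.P.~Williams,
\emph{Crossed products of $C^*$-algebras}.
American Mathematical Society, 2007.

\end{thebibliography}

\end{document}
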